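\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Discrete Derivative Asymptotics\\ of the $\beta$-Hermite Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goel and Ahn proved a law of large numbers and a multilevel central limit theorem for the difference between the eigenvalue counting measures of the $\beta$-Hermite tridiagonal matrix and of its minor. We derive both from one identity: at the free Jacobi matrix $J$, the gradient of $\tr f(A)-\tr f(\widehat A)$ in the tridiagonal entries is the vector $f'(J)e_1$. The identity holds because $f'(J)$ commutes with $J$, and the limiting covariance is an inner product of two such vectors.
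\end{abstract}

\section{Introduction}

Fix $\beta>0$. The $\beta$-Hermite ensemble consists of $N$ random real points whose joint density is a constant multiple of $\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_i e^{-\lambda_i^2/2}$. Dumitriu and Edelman \cite{DE} realized these points as the spectrum of the symmetric matrix
\begin{equation}\label{eq:model}
X_N\sim\frac1{\sqrt2}
\begin{pmatrix}
\N(0,2)&\chi_{(N-1)\beta}&&\\
\chi_{(N-1)\beta}&\N(0,2)&\ddots&\\
&\ddots&\ddots&\chi_\beta\\
&&\chi_\beta&\N(0,2)
\end{pmatrix},
\end{equation}
whose entries on and above the diagonal are independent, with the indicated Gaussian and chi laws. Deleting the first row and column leaves a copy of $X_{N-1}$. Our subject is the signed measure with mass $+1$ at each eigenvalue of $X_N$ and mass $-1$ at each eigenvalue of this minor.

Such a measure encodes a continual Young diagram. For Wigner matrices, the diagram converges to the Vershik-Kerov-Logan-Shepp curve by work of Kerov \cite{Kerov} and Bufetov \cite{Bufetov}. Sodin \cite[Section 2.2.6]{Sodin} records the same limit for \eqref{eq:model}. Erd\H{o}s and Schr\"oder \cite{ES} found the fluctuations in the Wigner case and compared them with a derivative of the Gaussian free field (GFF) of Borodin \cite{Borodin}. Gorin and Zhang \cite{GZ} treated the $\beta$-Jacobi corners process.

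The central limit theorem for \eqref{eq:model}, for all $\beta>0$ and jointly over several minors, is due to Goel and Ahn \cite{GA}. They reduce each moment of the signed measure to a linear form in independent Gaussians, with path counts as coefficients. Most of their work lies in evaluating the covariance \cite[Lemma 3.4]{GA}. This takes a decomposition of paths into rotation classes, a cutting bijection and a gluing bijection. Both the reduction and the evaluation are carried out once for odd moments and once for even moments.

The purpose of this article is to prove the theorems of \cite{GA} more simply. We list the diagonal and off-diagonal entries in one sequence, indexed by antidiagonals. In these coordinates the linear part of the $k$th moment has coefficient vector $kJ^{k-1}e_1$, where $J$ is the adjacency matrix of the half-line. This follows in a few lines from the cyclicity of the trace and the fact that $J^{k-1}$ commutes with $J$. The covariance is then a single entry of a power of $J$, and there are no cases to distinguish.

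Several ingredients are borrowed. The cancellation of walks that avoid the first vertex, the count of the constant term, and the argument for independence of distant levels come from \cite{GA}. Taylor expansion in the tridiagonal entries is also implicit there, and was used earlier for the spectral measure by Dette and Nagel \cite{DN} and Duy \cite{Duy}. Their results, combined with Sodin's linearization of the Markov correspondence \cite{Sodin}, suggest another route to the theorem at a single level. That route must first identify the covariance for the spectral measure and then transform it, whereas we need neither step. The commutation relation is standard in the study of Toeplitz-plus-Hankel matrices; see \cite{BC,SM}. Our contribution is to use it in place of the covariance computation of \cite{GA}.

Section \ref{setup} states the results and Section \ref{proofs} proves them. The complete proof of the central limit theorem consists of Sections \ref{pre} and \ref{pfCLT}. Section \ref{GFF} recovers the link with the GFF, and an appendix treats minors at bounded distance.

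\section{Preliminary Notions and Main Results}\label{setup}

For a square matrix $A$, let $\widehat A$ be $A$ with its first row and column deleted. We couple the matrices \eqref{eq:model} so that $X_{M-1}=\widehat X_M$ for all $M$, and put $Y_M=\sqrt{2/(M\beta)}\,X_M$. Let $\mu_M$ be the eigenvalue counting measure of $Y_M$ minus that of $\widehat Y_M$. Its moments and its \emph{rectangular Young diagram} are
\[
D_{M,k}=\int x^k\,\mu_M(dx)=\tr Y_M^k-\tr\widehat Y_M^k,
\qquad
w_M(x)=\int|x-y|\,\mu_M(dy).
\]
By Cauchy interlacing, $w_M$ is piecewise linear with slopes $\pm1$. It equals $|x-D_{M,1}|$ for large $|x|$.

The four statements below are those of \cite{GA}, with the same numbering. The first two are stated there with convergence in probability.

\subsection{Law of Large Numbers}

Set $d_k=\binom{k}{k/2}$ for even $k$ and $d_k=0$ for odd $k$.

\begin{theorem}[Law of Large Numbers]\label{LLN}
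For each $k\ge1$, almost surely $D_{N,k}\to d_k$ as $N\to\infty$.
\end{theorem}

The Vershik-Kerov-Logan-Shepp curve is $\Omega(x)=\frac2\pi\big(x\arcsin\frac x2+\sqrt{4-x^2}\big)$ on $[-2,2]$, extended by $\Omega(x)=|x|$ elsewhere.

\begin{corollary}\label{dLLN}
Almost surely, $\sup_x|w_N(x)-\Omega(x)|\to0$.
\end{corollary}

\subsection{Central Limit Theorem}

\begin{theorem}[Central Limit Theorem]\label{CLT}
Fix $\alpha_1,\dots,\alpha_\ell\in(0,1]$ and positive integers $k_1,\dots,k_\ell$, and put $M_i=\lfloor\alpha_iN\rfloor$. As $N\to\infty$,
\[
\Big(\sqrt{M_i}\,\big(D_{M_i,k_i}-\E D_{M_i,k_i}\big)\Big)_{i=1}^\ell
\longrightarrow(\mathfrak D_{\alpha_i,k_i})_{i=1}^\ell
\]
in distribution and in all joint moments, where the limit is centered Gaussian with
\[
\cov(\mathfrak D_{\alpha_i,k_i},\mathfrak D_{\alpha_j,k_j})
=\mathbf 1_{\alpha_i=\alpha_j}\mathbf 1_{2\mid k_i+k_j}\,
\frac4\beta\,\frac{k_ik_j}{k_i+k_j}\binom{k_i+k_j-2}{\frac{k_i+k_j-2}2}.
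\]
\end{theorem}

For a real polynomial $f$, put $\Phi_{N,f}=\sqrt N\big(\int f\,d\mu_N-\E\int f\,d\mu_N\big)$. Let $\sigma(x)=\frac1{2\pi}\sqrt{4-x^2}$ be the semicircle density.

\begin{theorem}\label{intvar}
The finite-dimensional distributions of $(\Phi_{N,f})_f$ converge to those of the centered Gaussian family $(\Phi_f)_f$ with
\[
\cov(\Phi_f,\Phi_g)=\frac2\beta\int_{-2}^2f'(x)g'(x)\sigma(x)\,dx.
\]
\end{theorem}

\section{Proofs of Results}\label{proofs}

Let $J(i,j)=\mathbf 1_{|i-j|=1}$ for $i,j\ge1$, let $J_M$ be the upper left $M\times M$ block of $J$, and let $e_1$ be the first coordinate vector. The entry $J^m(1,1)$ is by definition the number of Dyck paths of length $m$. We use the textbook fact \cite[Section 2.1.1]{AGZ} that the Catalan numbers give both these counts and the moments of $\sigma$:
\begin{equation}\label{eq:catalan}
J^m(1,1)=\mathbf 1_{2\mid m}\,\frac{2}{m+2}\binom m{m/2}=\int_{-2}^2x^m\sigma(x)\,dx.
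\end{equation}

\subsection{Preliminary Expansion}\label{pre}

Encode $Y_M$ by the independent variables
\[
u_{2i-1}=Y_M(i,i),\qquad u_{2i}=Y_M(i,i+1)^2-1.
\]
If $T$ is the diagonal matrix with $T(i,i)=\prod_{h<i}Y_M(h,h+1)$, which is almost surely invertible, then
\begin{equation}\label{eq:A}
A:=T^{-1}Y_MT=J_M+U,\qquad
U=\begin{pmatrix}u_1&u_2&&\\&u_3&u_4&\\&&\ddots&\ddots\end{pmatrix}.
\end{equation}
That is, $U(i,j)=u_{i+j-1}$ for $j\in\{i,i+1\}$, and the other entries of $U$ vanish. Since $T$ is diagonal, $\widehat A$ is also conjugate to $\widehat Y_M$. Hence $D_{M,k}=\tr A^k-\tr\widehat A^k$.

\begin{lemma}\label{linear}
For each $k\ge1$ there is a polynomial $R_k$ without constant or linear terms such that, for all $M>k$,
\[
\tr A^k-\tr\widehat A^k=d_k+k\langle J^{k-1}e_1,u\rangle+R_k(u_1,\dots,u_k).
\]
\end{lemma}

\begin{proof}
Expand both traces as sums over closed walks of length $k$ with steps $0,\pm1$. The walks that avoid the vertex $1$ cancel. If a remaining walk makes the step $i\to j$, it must also travel from $j$ to $1$ and from $1$ to $i$, so $i+j-1\le k$. The left side is therefore a polynomial in $u_1,\dots,u_k$, the same for all $M>k$.

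The constant term counts closed walks with steps $\pm1$ and minimum $1$. There is exactly one for each sequence of $k$ signs with sum zero, so this term is $d_k$.

By cyclicity of the trace, and because $\widehat J_M=J_{M-1}$, the linear part is
\[
k\tr\big(J_M^{k-1}U\big)-k\tr\big(J_{M-1}^{k-1}\widehat U\big).
\]
Put $F=J^{k-1}$, and read entries with an index $0$ as zero. Any fixed entry of $J_M^{k-1}$ agrees with that of $F$ once $M$ is large, and we are free to take $M$ large. So the coefficient of the variable $U(i,j)=u_{i+j-1}$ is $kG(j,i)$, where
\[
G(i,j)=F(i,j)-F(i-1,j-1).
\]
The relation $JF=FJ$ says that
\[
F(i+1,j)+F(i-1,j)=F(i,j+1)+F(i,j-1)\qquad(i,j\ge1),
\]
which is the same as $G(i+1,j)=G(i,j+1)$. Thus $G$ is constant along antidiagonals, and the coefficient of $u_n$ is $kG(n,1)=kF(n,1)$. This is the $n$th coordinate of $kJ^{k-1}e_1$.
\end{proof}

Write $\xi_M=(\xi_{M,n})_n$ for the rescaled vector $\sqrt M\,u$.

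\begin{lemma}\label{entries}
For fixed $n$, as $M\to\infty$, we have $\xi_{M,n}\to\N(0,2/\beta)$ in distribution and in all moments, and $\E\xi_{M,n}=O(M^{-1/2})$.
\end{lemma}

\begin{proof}
The variable $\xi_{M,2i-1}$ is exactly $\N(0,2/\beta)$, while $\xi_{M,2i}\sim(\chi^2_{(M-i)\beta}-M\beta)/(\beta\sqrt M)$. The $r$th cumulant of $\chi_a^2$ is $2^{r-1}(r-1)!\,a$. So $\xi_{M,2i}$ has mean $-i/\sqrt M$, variance $\frac2\beta(1-\frac iM)$, and $r$th cumulant $O(M^{1-r/2})$ for $r\ge3$. Its moments therefore converge to the Gaussian moments, which implies convergence in distribution.
\end{proof}

Substitute $u=\xi_M/\sqrt M$ in Lemma \ref{linear}. A monomial of degree $q\ge2$ in $R_k$ becomes $M^{-q/2}$ times a product of coordinates of $\xi_M$. That product is bounded in every $L^p$, $p<\infty$, by Lemma \ref{entries}. Hence
\begin{equation}\label{eq:main}
\sqrt M\,(D_{M,k}-d_k)=k\langle J^{k-1}e_1,\xi_M\rangle+O(M^{-1/2})
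\qquad\text{in $L^p$, for every $p<\infty$.}
\end{equation}

\subsection{Proof of Theorem \ref{LLN}}

\begin{proof}[Proof of Theorem \ref{LLN}]
By \eqref{eq:main}, $\E(D_{N,k}-d_k)^4=O(N^{-2})$. So $\sum_N(D_{N,k}-d_k)^4$ is almost surely finite.
\end{proof}

The passage from moments to diagrams follows the approach of \cite{Bufetov}. It is not used for the central limit theorem.

\begin{proof}[Proof of Corollary \ref{dLLN}]
Let $\kappa_N(x)=\frac12(w_N(x)-|x-D_{N,1}|)$ and $\kappa(x)=\frac12(\Omega(x)-|x|)$. These functions are compactly supported and $1$-Lipschitz. They are nonnegative, because a $1$-Lipschitz function equal to $|x-a|$ for large $|x|$ lies above $|x-a|$. Their second derivatives are $\mu_N-\delta_{D_{N,1}}$ and $\nu-\delta_0$, where $\nu(dx)=dx/(\pi\sqrt{4-x^2})$ is the arcsine law on $(-2,2)$, with moments $d_k$. Integrating by parts twice and using Theorem \ref{LLN}, we find that almost surely, for all $k\ge0$,
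\[
\int x^k\kappa_N(x)\,dx=\frac{D_{N,k+2}-D_{N,1}^{k+2}}{(k+1)(k+2)}
\longrightarrow\frac{d_{k+2}}{(k+1)(k+2)}=\int x^k\kappa(x)\,dx.
\]
Since $\kappa$ is a compactly supported probability density, the method of moments gives $\kappa_N\,dx\to\kappa\,dx$ weakly. The limit has no atoms, so $\e_N:=\sup_I|\int_I(\kappa_N-\kappa)\,dx|\to0$, where $I$ ranges over intervals. Averaging the $2$-Lipschitz function $\kappa_N-\kappa$ over $[x,x+h]$ gives $|\kappa_N(x)-\kappa(x)|\le h+\e_N/h$ for all $x$ and all $h>0$. Thus $\kappa_N\to\kappa$ uniformly. Finally, $|w_N-\Omega|\le2|\kappa_N-\kappa|+|D_{N,1}|$ and $D_{N,1}\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{CLT}}\label{pfCLT}

\begin{proof}
Taking expectations in \eqref{eq:main} gives $\E D_{M,k}=d_k+O(1/M)$. So \eqref{eq:main} remains true with $\E D_{M,k}$ in place of $d_k$.

Let $K=\max_ik_i$. The vector $(\xi_{M,n})_{n\le K}$ depends only on the entries of $X_N$ on and above the diagonal in rows $N-M+1,\dots,N-M+K$. For $M=\lfloor\alpha N\rfloor$ and $N$ large, distinct values of $\alpha$ give disjoint sets of rows. By Lemma \ref{entries}, the variables $\xi_{\lfloor\alpha N\rfloor,n}$, with $\alpha\in\{\alpha_1,\dots,\alpha_\ell\}$ and $n\le K$, therefore converge jointly, in distribution and in moments, to independent $\N(0,2/\beta)$ variables $\zeta_{\alpha,n}$. Now \eqref{eq:main} gives both stated modes of convergence, with the centered Gaussian limit
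\[
\mathfrak D_{\alpha,k}=k\langle J^{k-1}e_1,\zeta_\alpha\rangle,\qquad \zeta_\alpha=(\zeta_{\alpha,n})_n.
\]
Since $J$ is symmetric,
\[
\cov(\mathfrak D_{\alpha,k},\mathfrak D_{\alpha',k'})
=\mathbf 1_{\alpha=\alpha'}\frac{2kk'}\beta\langle J^{k-1}e_1,J^{k'-1}e_1\rangle
=\mathbf 1_{\alpha=\alpha'}\frac{2kk'}\beta\,J^{k+k'-2}(1,1).
\]
By \eqref{eq:catalan}, this is the stated covariance.
\end{proof}

\subsection{Proof of Theorem \ref{intvar}}

\begin{proof}
By linearity in $f$, the preceding proof gives joint convergence of $\Phi_{N,f}$ to $\Phi_f=\langle f'(J)e_1,\zeta_1\rangle$. The covariance of $\Phi_f$ and $\Phi_g$ is $\frac2\beta\langle e_1,(f'g')(J)e_1\rangle$, which equals $\frac2\beta\int_{-2}^2 f'g'\sigma\,dx$ by \eqref{eq:catalan}.
\end{proof}

\section{Comparison with the Gaussian Free Field}\label{GFF}

For completeness we recover the interpretation of Theorem \ref{intvar} given in \cite[Section 4]{GA}, at the top level. The variance on the GFF side was found in \cite{ES}; we include a derivation.

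Send a point $(x,t)$ with $x=2\sqrt t\cos\theta$ and $0<\theta<\pi$ to $\omega(x,t)=\sqrt t\,e^{i\theta}$ in the upper half-plane. For a polynomial $g$, let $\mathfrak h_t(g)$ be the pairing of the pulled-back GFF with $g(x)\,dx$ on the segment $|x|<2\sqrt t$ at height $t$. These variables are centered, jointly Gaussian and linear in $g$, with
\[
\cov(\mathfrak h_s(g),\mathfrak h_t(g))=-\frac1{2\pi}\iint g(x)g(y)
\log\left|\frac{\omega(x,s)-\omega(y,t)}{\omega(x,s)-\overline{\omega(y,t)}}\right|dx\,dy.
\]
On the matrix side, $H_N(x)=\sqrt{\beta\pi/2}\;\mu_N((-\infty,x))$ is the increment of the normalized height function from level $N-1$ to level $N$.

\begin{proposition}
For every polynomial $g$, the random variables
\[
\sqrt N\int g(x)\big(H_N(x)-\E H_N(x)\big)\,dx
\qquad\text{and}\qquad
\frac{\mathfrak h_1(g)-\mathfrak h_{1-\e}(g)}{\sqrt\e}
\]
have the same limit law $\N\big(0,\pi\int_{-2}^2g^2\sigma\,dx\big)$, as $N\to\infty$ and $\e\downarrow0$ respectively.
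\end{proposition}

\begin{proof}
Choose $f$ with $f'=g$. Integration by parts shows that the first variable is $-\sqrt{\beta\pi/2}\,\Phi_{N,f}$, so Theorem \ref{intvar} applies. For the second, the series $-\log|1-re^{i\theta}|=\sum_{n\ge1}\frac{r^n}n\cos n\theta$, which converges in $L^2$ for $0\le r\le1$, gives for $s\le t$
\[
\cov(\mathfrak h_s(g),\mathfrak h_t(g))=\sum_{n\ge1}\frac{(s/t)^{n/2}}{\pi n}\,c_n(s)c_n(t),
\qquad
c_n(t)=2\sqrt t\int_0^\pi g(2\sqrt t\cos\theta)\sin\theta\sin n\theta\,d\theta.
\]
The functions $c_n$ are smooth and vanish for $n>\deg g+1$. Therefore
\[
\var\big(\mathfrak h_1(g)-\mathfrak h_{1-\e}(g)\big)=\frac\e\pi\sum_nc_n(1)^2+O(\e^2),
\]
and $\sum_nc_n(1)^2=\pi^2\int_{-2}^2g^2\sigma\,dx$ by Parseval's identity.
\end{proof}

\section*{Appendix - Constant Order Spacing}

The expansion \eqref{eq:main} also covers minors a fixed distance $c\ge0$ apart. Deleting $c$ rows and columns shifts our list of entries by $2c$ places. Precisely, $\xi_{N-c,n}=\xi_{N,n+2c}$ for odd $n$, and $\xi_{N-c,n}=(\sqrt N\xi_{N,n+2c}+c)/\sqrt{N-c}$ for even $n$. Hence, in distribution and jointly over finitely many pairs $(c,k)$,
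\[
\sqrt N\,(D_{N-c,k}-\E D_{N-c,k})\longrightarrow k\sum_{n\ge1}J^{k-1}(n,1)\,\zeta_{1,n+2c}.
\]
This is the limit found in the appendix of \cite{GA}. The covariance between the pairs $(0,k)$ and $(c,k')$ is
\[
\frac{2kk'}\beta\sum_{n\ge1}J^{k-1}(n+2c,1)\,J^{k'-1}(n,1).
\]
For $c>0$, this sum should be used in place of the binomial formula at the end of the arXiv version of \cite{GA}. That formula gives $8/\beta$ for $k=k'=2$ and $c=1$, whereas $D_{N,2}=Y_N(1,1)^2+2Y_N(1,2)^2$ is independent of $X_{N-1}$. The theorems of Section \ref{setup} are unaffected.

\end{document}
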